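# Minimum Dilation Paths and Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

The dilation of a tree on a metric space is the largest factor by which the tree stretches a distance. We give $(1+\varepsilon)$-approximation algorithms for minimizing it that run in polynomial time whenever the optimal dilation $t^*$ is bounded, however large the spread $\Delta$ of the input. For paths in an arbitrary metric space, which is the problem of minimum-distortion embedding into the line, the time is $2^{(t^*/\varepsilon)^{O(1)}}n^{O(1)}\log\Delta$. For spanning trees, and for trees with Steiner vertices, in a space of doubling dimension $\lambda$, the time is $n^{(t^*/\varepsilon)^{O(\lambda)}}\log\Delta$. Earlier approximation schemes took time $\Delta^{f(t^*,\varepsilon,\lambda)}$, which can be exponential in the input length. With Steiner vertices, even that much time gave only a constant factor.

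**Keywords:** dilation, distortion, tree spanners, approximation schemes, doubling metrics

## 1 Introduction

A *dominating tree* for an $n$-point metric space $X$ is an edge-weighted tree $T$ whose vertices include $X$, and whose distances $d_T(x,y)$ are at least the metric distances $|xy|$. Its *dilation* is the largest ratio $d_T(x,y)/|xy|$. We study how to find a dominating tree of least dilation $t^*$ in each of three classes: paths through $X$, spanning trees of $X$ (the *constrained* problem), and trees that may have additional vertices (the *unconstrained* problem). We scale $X$ so that its smallest distance is 1, and let $\Delta\ge2$ bound its largest distance. The *doubling dimension* is the least $\lambda\ge1$ such that every ball can be covered by $2^\lambda$ balls of half the radius. Throughout, $0<\varepsilon\le1/10$, and running times count arithmetic operations.

We approximate the best path in any metric space within a factor $1+\varepsilon$ in time $2^{(t^*/\varepsilon)^{O(1)}}n^{O(1)}\log\Delta$. We approximate the best constrained or unconstrained tree within the same factor in time $n^{(t^*/\varepsilon)^{O(\lambda)}}\log\Delta$. Since $\log\Delta$ is at most linear in the input length, these are polynomial-time approximation schemes for bounded $t^*$ and, in the case of trees, bounded $\lambda$. To our knowledge the existence of such schemes was open for all three problems, even for points in the Euclidean plane. We do not know whether the exponent of $n$ for trees can be made an absolute constant.

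The algorithms grow from an observation of Eppstein and Wortman [10] about stars of bounded dilation. If space is divided into exponentially growing annuli around the center, then each annulus holds $O(1)$ leaves, and only nearby annuli can hold the pair that determines the dilation. Any point of a tree acts as the center of a star for the pairs that it separates, so these pairs can be checked with a constant amount of information per annulus. Recording all $\log\Delta$ annuli is too expensive. We show that $O(\log n)$ of them suffice, if the tree is cut at points far from $X$. For paths we show further that, at a well-chosen cut, most annuli repeat the information of the previous one.

These problems model the design of a network without cycles in which no trip is much longer than the direct one. They are also basic questions about embeddings: the path problem is minimum-distortion embedding into the line, and the unconstrained problem is minimum-distortion embedding into a tree metric.

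Eppstein [9] asked whether the minimum dilation spanning tree of a planar point set can be computed or approximated in polynomial time. Cheong et al. [7] proved the exact problem NP-hard, and de Berg et al. [4] recently obtained the first sublinear approximation ratio. Bădoiu et al. embedded general metrics into the line with distortion polynomial in $t^*$ and $\Delta$ [2], and into trees with distortion $(t^*\log n)^{O(\sqrt{\log\Delta})}$ [3]. Fellows et al. [11] showed that line embedding is fixed-parameter tractable for unweighted graphs. They also showed that for weighted graphs it is NP-complete for every fixed rational distortion of at least 2, so the factor $1+\varepsilon$ in our result cannot be removed unless P = NP. Some restriction such as bounded doubling dimension is needed for spanning trees, because it is NP-complete to decide whether an unweighted graph has one of dilation 4 [6].

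The closest work is that of Nayyeri and Raichel. For the line they gave a constant-factor approximation in time $\Delta^{O((t^*)^2)}n^{O(1)}$ [17], and then an approximation scheme polynomial in $n$ and $\Delta$ for fixed $t^*$ and $\varepsilon$ [18]. For spanning trees they gave a scheme with running time $n^2(\Delta/\varepsilon)^{(O(t^*/\varepsilon))^{2\lambda+1}}$ [19]. It yields a constant factor for the unconstrained problem, and extends to spanning trees of graphs of bounded degree. Their dynamic programs already store a summary of each scale around a cut. We replace the power of $\Delta$ by $\log\Delta$ in all of these results, make the exponent of $n$ absolute for the line, remove the degree bound, and improve the unconstrained ratio to $1+\varepsilon$. Our separators resemble the logarithmic separators that Kisfaludi-Bak [15] used in the hyperbolic plane. Other borrowed tools are credited where they appear.

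## 2 The path problem

The path problem asks for an ordering of $X$ such that the path visiting the points in that order has minimum dilation. Arc length along a path of dilation $t$ is a map $f:X\to\mathbb R$ with

$$|xy|\le|f(x)-f(y)|\le t|xy|\quad\text{for all }x,y\in X.\tag{1}$$

Conversely, sorting $X$ by a map that satisfies (1) gives a path of dilation at most $t$, since each edge is no longer than the corresponding gap. We fix a guess $t\ge1$. Our algorithm will find a path of dilation at most $(t+\varepsilon)/(1-\varepsilon)$, and may fail only if $t<t^*$.

### 2.1 The reference path

We use iterative compression [20]. Order $X$ by farthest-first traversal [13], in which each point is as far as possible from the set of its predecessors.

**Lemma 1.** *A path of dilation at most $2t$ on the first $k-1$ points can be extended in polynomial time to a path of dilation at most $7t$ on the first $k$ points.*

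*Proof.* Let $x$ be the new point, $y$ its nearest predecessor, and $r=|xy|$. All distances among the first $k$ points are at least $r$. Insert $x$ directly after $y$. This lengthens each old subpath by at most $2r$, so old pairs have dilation at most $2t+2$. For an old point $v$ we have $|yv|\le2|xv|$, so the subpath from $x$ to $v$ has length at most $3r+2t|yv|\le7t|xv|$. ∎

Condition (1) passes to subsets, and $(t+\varepsilon)/(1-\varepsilon)\le2t$. By adding the points one at a time, we may therefore assume that a *reference path* of dilation at most $7t$ is given. Let $s:X\to\mathbb R$ be arc length along it.

If $t\ge t^*$, fix a map $f$ satisfying (1). Then $|f(x)-f(y)|\le t|s(x)-s(y)|$, so interpolation gives a $t$-Lipschitz function $F:\mathbb R\to\mathbb R$ with $F(s(x))=f(x)$. The algorithm searches for an approximation to $F$.

### 2.2 Summarizing the annuli

Put
$$\gamma=\frac{\varepsilon}{315t},\qquad b=\lceil t/\gamma\rceil,\qquad \Lambda=\lceil\log_2(200n)\rceil .$$
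For an open interval $I$ of length $\ell$, let $X_I$ be the set of points with $s(x)\in I$. Let the *unit* $u_I$ be the largest power of two not exceeding $\ell/(100nb)$.

**Definition 1.** A *cut* of $I$ has three parts.

- Its *position* $m$ is a multiple of $u_I$ in the middle third of $I$, at distance at least $bu_I$ from every $s(x)$.
- Its *anchor* $a$ is a multiple of $u_I$.
- Its *table* has an entry $\sigma(r)$ for each signed radius $r=k2^ju_I$, where the integer $k$ with $b\le|k|<2b$ is the row and $0\le j<\Lambda$ is the column. Entries are multiples of $\gamma$ of absolute value at most $t+\gamma$. At most $10b^2\sqrt\Lambda$ entries differ from their predecessor in the same row.

Each column describes one annulus around $m$. For $x\in X_I$, let $r$ be the radius of largest absolute value that has the sign of $s(x)-m$ and satisfies $|r|\le|s(x)-m|$. Since $bu_I\le|s(x)-m|<200nbu_I$, this radius exists, and $m+r$ is within $|r|/b$ of $s(x)$. The cut's *prediction* for $x$ is $P(x)=a+r\sigma(r)$.

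**Lemma 2.** *There are at most $2^{O(b^9)}n^{O(1)}$ tables.*

*Proof.* A table is determined by its first column and by the locations and values of its changes. There are $O(b)$ possible values and $2b\Lambda$ locations. So the logarithm of the number of tables is
$$O\bigl(b^2\sqrt\Lambda\log(b\Lambda)\bigr)=O(b^{9/4}\Lambda^{3/4})=O(b^9+\Lambda).\qquad∎$$

The next lemma uses the energy argument familiar from quantitative differentiation of Lipschitz functions [8].

**Lemma 3.** *If $t\ge t^*$, every interval $I$ has a cut with $|a-F(m)|\le u_I/2$ and $|P(x)-f(x)|\le3\gamma|s(x)-m|$ for all $x\in X_I$.*

*Proof.* Write $u=u_I$. Let $\bar F$ be the continuous function that equals $F$ on $I$ and is constant on each side of $I$. For $m\in u\mathbb Z$ and a nonzero multiple $r$ of $u$, let
$$A_r(m)=\frac{\bar F(m+r)-\bar F(m)}{r}.$$
Norms below are $\ell_2$ norms over $m\in u\mathbb Z$. Each $A_r$ is an average of translates of $A_u$, so $\|A_r\|^2\le\|A_u\|^2\le t^2(\ell/u+2)$. Since $A_{2r}(m)=(A_r(m)+A_r(m+r))/2$, the parallelogram law gives
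$$\|A_r-A_{2r}\|^2=\|A_r\|^2-\|A_{2r}\|^2.$$
Let $E(m)$ be the sum of $(A_r(m)-A_{2r}(m))^2$ over all radii $r$ in the table. The identity telescopes along each row, so $\sum_mE(m)\le2bt^2(\ell/u+2)$.

At least $\ell/(3u)-1-2bn\ge\ell/(4u)$ positions satisfy Definition 1. One of them therefore has $E(m)\le9bt^2$. By the Cauchy–Schwarz inequality, the total variation of the numbers $A_r(m)$ along all rows is at most $5bt\sqrt\Lambda$.

Fill each row in order. Start with the multiple of $\gamma$ nearest to $A_r(m)$. Repeat the current entry until it would differ from $A_r(m)$ by more than $\gamma$, and then reset it to the nearest multiple. Each reset requires variation at least $\gamma/2$ since the previous one, so there are at most $10b^2\sqrt\Lambda$ resets.

Let $a$ be the multiple of $u$ nearest to $F(m)$. For $x\in X_I$ with radius $r$, the point $m+r$ lies in $I$, and
$$|P(x)-f(x)|\le u/2+\gamma|r|+t|r|/b\le3\gamma|s(x)-m|.\qquad∎$$

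### 2.3 The path algorithm

**Definition 2.** Let $I_0=(\min s-1,\max s+1)$. A *decomposition* splits $I_0$ at the position of a cut, and recursively splits each resulting interval that contains at least two points. The intervals that are not split are its *leaves*. It also assigns a number $g(x)$ to each point. It is *valid* if the following conditions hold, where in the first two $I$ is any interval that is split, $\ell$ is its length, and $m,a,P$ belong to its cut.

- **(D1)** If $x,y\in X_I$ lie on opposite sides of $m$, then $|P(x)-P(y)|$ is within $3\gamma|s(x)-s(y)|$ of the range $[\,|xy|,\,t|xy|\,]$.
- **(D2)** If an endpoint $m'$ of $I$ comes from a cut with anchor $a'$ and prediction $P'$, then $|a-a'|\le2t\ell$, and for all $x\in X_I$,
$$|P(x)-P'(x)|\le3\gamma\bigl(|s(x)-m|+|s(x)-m'|\bigr).$$
- **(D3)** If an endpoint $m'$ of the leaf containing $x$ comes from a cut with prediction $P'$, then $|g(x)-P'(x)|\le3\gamma|s(x)-m'|$.

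**Lemma 4.** *In a valid decomposition, $(1-\varepsilon)|xy|\le|g(x)-g(y)|\le(t+\varepsilon)|xy|$ for all $x,y$.*

*Proof.* Consider the cut of an interval $I$ of length $\ell$, and a point $x\in X_I$. Follow the nested intervals containing $x$ from $I$ down to a leaf. Their lengths shrink by a factor of at least $3/2$ at each step, and each has the previous cut as an endpoint. Summing (D2) and (D3) gives
$$|g(x)-P(x)|\le6\gamma\ell\sum_{k\ge1}(2/3)^k=12\gamma\ell.\tag{2}$$

We strengthen this to $|g(x)-P(x)|\le42\gamma|s(x)-m|$. If $m$ is an endpoint of the leaf of $x$, this follows from (D3). Otherwise let $I'$ be the last of the nested intervals that has $m$ as an endpoint. Its cut lies between $m$ and $s(x)$, so $I'$ has length at most $3|s(x)-m|$. By (D2), the prediction of that cut is within $6\gamma|s(x)-m|$ of $P(x)$. By (2), it is within $36\gamma|s(x)-m|$ of $g(x)$.

Every pair $x,y$ is separated by some cut. By (D1), $|g(x)-g(y)|$ is therefore within
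$$45\gamma|s(x)-s(y)|\le315\gamma t|xy|=\varepsilon|xy|$$
of the range $[\,|xy|,\,t|xy|\,]$. ∎

**Lemma 5.** *There is an algorithm with running time $2^{O(b^9)}n^{O(1)}\log\Delta$ that either finds a valid decomposition or fails, and does not fail if $t\ge t^*$.*

*Proof.* Suppose that an interval of length $\ell$ contains a point, and that one of its endpoints comes from a cut with unit $u'$. The point is at distance at least $bu'$ from that endpoint, so $u'\le\ell$.

If $t\ge t^*$, take $g=f$ and use the cuts of Lemma 3. The bound on anchors in (D2) follows from the Lipschitz property of $F$ and from $u'\le\ell$. All other conditions follow from the triangle inequality. By adding a constant to $F$, we may assume that the first anchor is zero.

We search by dynamic programming. A subproblem consists of an interval $I$ with $X_I\ne\emptyset$, the units and tables of the cuts at its endpoints, and the difference of their anchors if both endpoints are cuts. Earlier units are multiples of $u_I$. Thus the permitted new anchors, and all the conditions, depend on earlier anchors only through this difference.

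The length of $I$ lies between $1/3$ and $7t\Delta+2$, so there are $O(\log(t\Delta))$ values of $u_I$. Given $u_I$, each of the following has $(nb)^{O(1)}$ possibilities:

- Each endpoint is an endpoint of $I_0$, or a multiple of $u_I$ within $200nbu_I$ of some $s(x)$.
- Each earlier unit is a power of two between $u_I$ and $\ell$.
- The anchor difference is a multiple of $u_I$. Its absolute value is at most $6t\ell$, by (D2) applied to the parent interval.

To solve a subproblem with at least two points, we try all $(nb)^{O(1)}$ positions and anchors, and all tables. To solve one with a single point, we intersect the ranges given by (D3). Lemma 2 gives the time bound. ∎

**Theorem 1.** *For any $n$-point metric space, a path of dilation at most $(1+\varepsilon)t^*$, and hence a $(1+\varepsilon)$-approximate minimum-distortion embedding into the line, can be found in time $2^{(t^*/\varepsilon)^{O(1)}}n^{O(1)}\log\Delta$.*

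*Proof.* Try $t=1,1+\varepsilon,(1+\varepsilon)^2,\ldots$ in turn. For each guess, add the points one at a time by Lemma 1. After each addition, apply Lemma 5 and sort by $g$. By Lemma 4, this restores the dilation to at most $(t+\varepsilon)/(1-\varepsilon)$. Some guess $t\le(1+\varepsilon)t^*$ succeeds, and $b=O(t^2/\varepsilon)$. Dividing $\varepsilon$ by a constant gives the stated ratio. ∎

## 3 The labeling problem

Both tree problems will be reduced to a constraint problem on a hierarchy of nets [16]. From now on $X$ has doubling dimension $\lambda$. We use the standard packing bound: a subset of diameter at most $R$ whose points are at least $r\le R$ apart has at most $(4R/r)^\lambda$ points.

Fix $K\ge8$. The *levels* are the integers from $i_0=-\lceil\log_2K\rceil$ to the first $i$ with $2^i>\Delta$. Put $N_i=X$ for $i\le0$. For $i\ge0$, let $N_{i+1}$ be a maximal subset of $N_i$ whose points are at least $2^{i+1}$ apart. The top net has a single point.

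The *parent* of $x\in N_i$ is a nearest point of $N_{i+1}$, and is at distance less than $2^{i+1}$ from $x$. Following parents from the bottom level takes any $x\in X$ to an *ancestor* $x_i\in N_i$, with $|xx_i|<2^{i+1}$. If $x\in N_i$, then $x_i=x$.

A *node* is a pair $(x,i)$ with $x\in N_i$. Two nodes $(x,i)$ and $(y,j)$ are adjacent in the graph $\Gamma_K$ if
$$\max(|xy|,2^i,2^j)\le K\min(2^i,2^j).$$
An instance of the *labeling problem* gives each node a set of at most $2^{K^{O(\lambda)}}$ labels. It has $n^{O(1)}$ constraints per level, each involving mutually adjacent nodes and testable in polynomial time. The task is to choose labels satisfying every constraint.

We show that this is easy if $X$ has a dominating tree $T$ of dilation at most $K$. The tree is used only in the analysis, and we regard its edges as continuous segments. Fix a *center* $c\in T$. The *branches* are the components of $T\setminus\{c\}$, the *depth* of a point is its distance from $c$ in $T$, and the *radius* of node $(x,i)$ is $\max(d_T(c,x),2^i)$. Two facts are used repeatedly:

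- Adjacent nodes $(x,i)$ and $(y,j)$ have $d_T(x,y)\le K^22^i$.
- A ball in $T$ of radius $K^{O(1)}2^i$ contains $K^{O(\lambda)}$ points of $N_i$.

### 3.1 Separating the branches

Call $(x,i)$ *central* if $d_T(c,x)\le K^22^i$. The following lemma is the counterpart for trees of the annulus lemmas for stars in [10].

**Lemma 6.** *Adjacent nodes that are not central lie in the same branch. For every $\rho>0$, only $K^{O(\lambda)}$ central nodes have radius in $[\rho,18\rho]$.*

*Proof.* If $(x,i)$ is adjacent to $(y,j)$ and the path from $x$ to $y$ contains $c$, then $d_T(c,x)\le d_T(x,y)\le K^22^i$, so $(x,i)$ is central. A central node with radius in $[\rho,18\rho]$ has $\rho/K^2\le2^i\le18\rho$. There are $O(\log K)$ such levels, each with $K^{O(\lambda)}$ central nodes. ∎

### 3.2 Separating the annuli

The *boundary* of a set of nodes consists of those of its members that have a neighbor outside it.

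**Lemma 7.** *For every $\rho>0$ there is a set $U_\rho$ that contains all nodes of radius less than $\rho$, contains no node of radius at least $3\rho$, and has a boundary of size $K^{O(\lambda)}\log n$.*

*Proof.* The depths of the points of $X$ divide $(\rho,2\rho)$ into at most $n+1$ pieces. Let $\rho'$ be the midpoint of a longest piece. It differs from the depth of every point of $X$ by at least $\rho/(2n+2)$.

Let $Z$ consist of the points of $T$ at depth $\rho'$ that lie on a path from $c$ to a point of $X$ with depth in $[3\rho,4\rho]$. Choose one such point of $X$ for each member of $Z$. The chosen points have mutual tree distances in $[2\rho,8\rho]$, and hence metric distances in $[2\rho/K,8\rho]$. So $|Z|=K^{O(\lambda)}$.

Call $x\in X$ *inner* if its depth is less than $3\rho$ and its path to $c$ avoids $Z$. Let $U_\rho$ consist of the nodes $(x,i)$ with $x$ inner and $2^i<\rho$. The two claims about radii are immediate.

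Only $K^{O(\lambda)}$ nodes of $U_\rho$ have $2^i\ge\rho/K^2$. Consider any other boundary node $(x,i)$, with a neighbor $(y,j)\notin U_\rho$. Since $2^j\le K2^i<\rho$, the point $y$ is not inner. Since $d_T(x,y)\le K^22^i<\rho$, its depth is less than $4\rho$. Whether or not that depth is at least $3\rho$, the path from $y$ to $c$ contains some $z\in Z$.

The path from $x$ to $c$ avoids $z$, so $z$ lies between $x$ and $y$. Hence
$$\frac{\rho}{2n+2}\le d_T(z,x)\le K^22^i<\rho .$$
This leaves $O(\log n)$ possible levels. For each level and each $z$, there are $K^{O(\lambda)}$ possible points $x$. ∎

### 3.3 The labeling algorithm

**Lemma 8.** *For every set $W$ of nodes, one can delete $K^{O(\lambda)}\log n$ nodes from $\Gamma_K$ so that no remaining component contains more than half of $W$.*

*Proof.* Locate each node $(x,i)$ at the point $x$. Choose $c$ to be a centroid, so that each branch holds at most half of $W$, and let $\rho$ be a median radius of $W$. Delete the boundaries of $U_{\rho/3}$ and $U_{2\rho}$, together with the central nodes whose radius lies in $[\rho/3,6\rho]$.

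A remaining component inside $U_{\rho/3}$ has all radii less than $\rho$. One outside $U_{2\rho}$ has all radii greater than $\rho$. Any other component has its radii in $[\rho/3,6\rho]$, so it has no central nodes, and by Lemma 6 it lies in one branch. In each case it contains at most half of $W$. ∎

**Theorem 2.** *If $X$ has a dominating tree of dilation at most $K$, the labeling problem can be solved in time $n^{K^{O(\lambda)}}\log\Delta$.*

*Proof.* If every vertex subset of a graph can be split as in Lemma 8 by deleting $k$ vertices, then its treewidth is $O(k)$ [12, Chapter 11]. A decomposition of width $O(k)$ can be computed in $2^{O(k)}$ time per vertex [5]. Here $k=K^{O(\lambda)}\log n$, and there are $O(n\log(K\Delta))$ nodes.

The nodes of each constraint form a clique, so they occur together in a bag. Each bag has $2^{K^{O(\lambda)}\log n}$ labelings. The usual dynamic program over the decomposition finds a solution or determines that none exists. ∎

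The graph $\Gamma_{K'}$ is a subgraph of $\Gamma_K$ when $K'\le K$. So the same time bound covers instances with a smaller parameter.

## 4 The constrained tree problem

In this problem we are given $X$ and a connected graph of permitted edges, each edge $uv$ having a length $w\ge|uv|$. We seek a spanning tree of this graph with minimum dilation. The complete Euclidean graph gives the problem of [9]. A weighted graph with its shortest-path metric gives the minimum max-stretch spanning tree problem.

We fix a guess $t\ge1$ and put
$$\delta=\frac{\varepsilon}{100t},\qquad K=\lceil12t/\delta^2\rceil,\qquad Q=\lceil20tK\rceil .$$
Two points of $N_i$, possibly equal, are *near at level $i$* if their distance is at most $K2^i$. Their parents are then near at level $i+1$, because $K2^i+2^{i+2}\le K2^{i+1}$.

### 4.1 Encoding heights

We will describe a rooted tree by the *height* of each point, meaning its distance from the root. Heights are too large to use as labels, and rounding local differences would let errors accumulate. We instead give each node a residue $a(x,i)$ modulo $Q$. Write $[z]$ for a representative of $z$ modulo $Q$ with least absolute value. We impose two constraints.

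- **(H1)** If $x,y$ are near at level $i$, then $|[a(x,i)-a(y,i)]|\le2tK$.
- **(H2)** If $x\in N_i$ has parent $x'$, then $|[a(x,i)-2a(x',i+1)]|\le4t$.

**Lemma 9.** *If $h:X\to\mathbb R$ is $t$-Lipschitz, the residues of $H(x,i)=\lfloor h(x)/2^i\rfloor$ satisfy (H1) and (H2). Conversely, from any residues satisfying these constraints one can compute integers $H(x,i)$ with those residues, and a function $h$.*

*In both cases the bracketed values equal $H(x,i)-H(y,i)$ and $H(x,i)-2H(x',i+1)$ respectively, and for every $x\in X$ and every level $i$,*
$$|h(x)-2^iH(x_i,i)|\le4t2^i.\tag{3}$$

*Proof.* In the first case, the two integer differences have absolute values at most $tK+1$ and $2t+2$. Both are less than $Q/2$. The left side of (3) is at most $(2t+1)2^i$.

For the converse, give the top node any integer with its residue. Proceed downward by setting
$$H(x,i)=2H(x',i+1)+[a(x,i)-2a(x',i+1)].$$
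If $x,y$ are near at level $i$, then by induction the integers of their parents differ by at most $2tK$. So $|H(x,i)-H(y,i)|\le4tK+8t<Q/2$. This difference therefore equals its bracket, and (H1) bounds it by $2tK$, which continues the induction.

Finally put $h(x)=2^{i_0}H(x,i_0)$. Summing (H2) along the ancestors of $x$ proves (3). ∎

Constraints may thus refer to differences of $H$ between near points, and between a point and its parent, since the labels determine these differences.

### 4.2 Reducing the number of edges

Discard every edge $uv$ with $w>t|uv|$, since it cannot occur in a tree of dilation at most $t$. The *level* of a remaining edge is the integer $i$ with $2^i\le\delta w<2^{i+1}$.

As is usual in doubling spaces [21], we move edges to net points. Group the edges $uv$ of level $i$ by the pair $\{u_i,v_i\}$. Replace each group by one *virtual edge* $u_iv_i$ of level $i$, with the length $w$ of a shortest edge in the group. Its endpoints are distinct, because $|uv|\ge w/t>4\cdot2^i$. Their distance is at most $w+4\cdot2^i\le2w$, and they are near at level $i$.

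**Lemma 10.** *Let a spanning tree satisfy $d_T(x,y)\le s|xy|$ for all $x,y$, where $s\le2t$. Replace each edge $uv$, of length $w$, by an edge $u'v'$ of length at most $w$ with $|uu'|,|vv'|\le2\delta w$. The result is a spanning tree in which all distances are at most $(1+\varepsilon)s|xy|$.*

*Proof.* We use induction on $|xy|$. Each edge on the old path from $x$ to $y$ has $w\le s|xy|$, so $|uu'|$ and $|vv'|$ are less than $|xy|$. By induction, the new graph has a walk from $u$ through $u'$ and $v'$ to $v$ of length at most
$$w+4(1+\varepsilon)s\delta w\le(1+\varepsilon)w.$$
Concatenating these walks proves the distance bound. The new graph is connected and has at most $n-1$ edges, so it is a tree. ∎

The lemma applies in both directions: from permitted edges to virtual edges, and from each virtual edge to a shortest edge of its group.

### 4.3 The spanning tree algorithm

Let $o$ be the point in the top net. In addition to its residue, each node $(x,i)$ may *select* one virtual edge of level $i$ incident to $x$. We add three constraints.

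- **(S1)** Every point other than $o$ selects exactly one edge over all of its nodes, and $o$ selects none. This is enforced by a bit at $(x,i)$ that counts the selections of $x$ at levels up to $i$.
- **(S2)** If $(x,i)$ selects an edge $xy$ of length $w$, then $2^i(H(x,i)-H(y,i))\ge w-2^i$.
- **(S3)** For distinct $x,y\in X$, put $D=|xy|$ and choose $i$ with $2^i\le\delta^2D<2^{i+1}$. There must be a sequence from $x_i$ to $y_i$ of points of $N_i$ within distance $3tD$ of $x_i$. Consecutive points must either be within distance $6\delta D$, or be joined by a selected edge of level at least $i$ and length at most $tD$. Every point $z$ of the sequence must satisfy
$$2^i\bigl(H(x_i,i)+H(y_i,i)-2H(z,i)\bigr)\le tD+16t2^i.$$

Constraint (S3) involves points at mutual distance at most $6tD\le K2^i$, and levels $j\ge i$ with $2^j\le\delta tD\le K2^i$. These nodes are mutually adjacent, and the constraint can be tested by a graph search. So we have an instance of the labeling problem.

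**Lemma 11.** *If $t\ge(1+\varepsilon)t^*$, this instance has a solution.*

*Proof.* By Lemma 10, some tree $T$ of virtual edges has $d_T(x,y)\le t|xy|$ for all pairs. Root it at $o$, and encode its heights $h$ by Lemma 9. Let each point select its edge toward the root. Then (S1) and (S2) hold.

For (S3), take the level-$i$ ancestors of the vertices on the tree path from $x$ to $y$. They are within $2tD+4\cdot2^i\le3tD$ of $x_i$. An edge of level at least $i$ already has both endpoints in $N_i$, and its length is at most $tD$. An edge of lower level has length less than $\delta D$, so the ancestors of its endpoints are within $2\delta D+4\cdot2^i\le6\delta D$.

Every vertex $v$ on the path has $h(x)+h(y)-2h(v)\le d_T(x,y)\le tD$. The inequality in (S3) now follows from (3). ∎

**Lemma 12.** *In any solution, the selected edges form a spanning tree $T$ with $d_T(x,y)\le\frac{1+\varepsilon}{1-\varepsilon}\,t|xy|$ for all $x,y$.*

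*Proof.* Obtain $h$ from Lemma 9. By (S2) and (3), an edge $xy$ of length $w$ selected by $x$ has
$$h(x)-h(y)\ge w-9t2^i\ge(1-\varepsilon)w>0.$$
Together with (S1), this shows that the selected edges form a tree in which $h$ decreases toward $o$.

Let $m(x,y)$ be the least value of $h$ on the tree path from $x$ to $y$. Put $d'(x,y)=h(x)+h(y)-2m(x,y)$, so that $d_T\le d'/(1-\varepsilon)$. We prove $d'(x,y)\le(1+\varepsilon)tD$ by induction on $D=|xy|$.

By (3), each point $z$ of the sequence in (S3) satisfies $h(x)+h(y)-2h(z)\le tD+32t\delta^2D$. Extend the sequence by $x$ and $y$ at its two ends. Each step is then a selected edge, or joins points within distance $6\delta D<D$. By induction, the tree path for a step of the second kind descends at most $7t\delta D$ below the height of either of its ends.

The path from $x$ to $y$ is contained in the union of these paths and edges. Therefore
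$$d'(x,y)\le tD+32t\delta^2D+14t\delta D\le(1+\varepsilon)tD.\qquad∎$$

**Theorem 3.** *In a metric space of doubling dimension $\lambda$, a spanning tree of permitted edges with dilation at most $(1+\varepsilon)t^*$ can be found in time $n^{(t^*/\varepsilon)^{O(\lambda)}}\log\Delta$.*

*Proof.* Try successive powers $t$ of $1+\varepsilon$ until the labeling instance has a solution. By Lemma 11, this happens for some $t\le(1+\varepsilon)^2t^*$. The first guess with $t\ge(1+\varepsilon)t^*$ has $t^*\le K=(t^*/\varepsilon)^{O(1)}$. So Theorem 2 and the remark following it bound the time for every guess made.

Lemmas 12 and 10 turn the solution into a tree of permitted edges with dilation at most $(1+\varepsilon)^4t^*/(1-\varepsilon)$. Divide $\varepsilon$ by a constant. ∎

For points in $\mathbb R^d$ we have $\lambda=O(d)$. Theorem 3 thus answers the approximation question of [9] for point sets whose optimal dilation is bounded.

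## 5 The unconstrained tree problem

We now seek a dominating tree of minimum dilation with no restriction on its vertices or edges. We keep the parameters of Section 4, the residues, and constraints (H1) and (H2).

We use the standard description of a tree by heights and meeting heights [1, 14]. In a rooted tree, let $m(x,y)$ be the height of the last point common to the paths from the root to $x$ and $y$. Then $m$ is symmetric, $m(x,x)=h(x)$, and
$$m(x,z)\ge\min(m(x,y),m(y,z)),\qquad d_T(x,y)=h(x)+h(y)-2m(x,y).\tag{4}$$
Conversely, suppose that $m$ is symmetric, has $m(x,x)=h(x)$, and satisfies the inequality in (4). Take for each $x$ a vertical segment from a common low height up to $h(x)$. Identifying the segments of $x$ and $y$ up to height $m(x,y)$ produces a tree with the distances in (4).

### 5.1 Encoding meeting heights

Each node $(x,i)$ now stores an integer offset in $[0,2tK]$ for every $y$ near $x$ at level $i$. Let $M_i(x,y)$ be $H(x,i)$ minus this offset. By packing, a node has $2^{K^{O(\lambda)}}$ labels.

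For a nonempty set of points, its *resolution* is the lowest level at which all their ancestors are mutually near. If the diameter is at most $R$, where $R\ge1$, the resolution $i$ satisfies
$$2^i\le4R/K.\tag{5}$$
Indeed, either $i=i_0$, or $R+4\cdot2^{i-1}>K2^{i-1}$.

We add three constraints.

- **(U1)** For points $x,y,z$ mutually near at level $i$, we have $M_i(x,x)=H(x,i)$, $M_i(x,y)=M_i(y,x)$, and $M_i(x,z)\ge\min(M_i(x,y),M_i(y,z))$.
- **(U2)** If $x,y$ are near at level $i$ and have parents $x',y'$, then $|M_i(x,y)-2M_{i+1}(x',y')|\le6t$.
- **(U3)** If $x\ne y$ and $\{x,y\}$ has resolution $i$, then $2^i\bigl(H(x_i,i)+H(y_i,i)-2M_i(x_i,y_i)\bigr)$ is within $18t2^i$ of the range $[\,|xy|,\,t|xy|\,]$.

Each is determined by the labels of mutually adjacent nodes. In particular, (U2) involves only $(x,i)$ and $(x',i+1)$.

**Lemma 13.** *If $t\ge t^*$, this instance has a solution.*

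*Proof.* Root an optimal tree and encode its heights by Lemma 9. Put $M_i(x,y)=\lfloor m(x,y)/2^i\rfloor$. The offsets lie between $0$ and $tK+1$. Rounding down preserves (U1).

By the second formula in (4), $m$ is $t$-Lipschitz in each argument. So the difference in (U2) has absolute value at most $4t+2$. Likewise $2^iM_i(x_i,y_i)$ is within $5t2^i$ of $m(x,y)$, which with (3) gives (U3). ∎

Given any solution, obtain $h$ from Lemma 9. Put $\mu(x,y)=2^iM_i(x_i,y_i)$, where $i$ is the resolution of $\{x,y\}$. Thus $\mu$ is symmetric and $\mu(x,x)=h(x)$. Let $\eta=104t/K$, which is at most $\varepsilon/(128t)$.

**Lemma 14.** *The function $\mu$ has the following properties.*

1. $\mu(x,y)\le h(x)+\eta|xy|$.
2. $(1-\eta)|xy|\le h(x)+h(y)-2\mu(x,y)\le(t+\eta)|xy|$.
3. *Every sequence $z_0,\ldots,z_k$ with $k\ge1$ and diameter at most $R$, where $R\ge1$, satisfies $\mu(z_0,z_k)\ge\min_l\mu(z_{l-1},z_l)-\eta R$.*

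*Proof.* The first two statements are trivial when $x=y$. Otherwise the first follows from (3), (5), and the nonnegativity of the offsets. The second follows from (U3) and (3), with total error at most $26t2^i\le\eta|xy|$.

For the third, let $j$ be the resolution of the whole sequence. Summing (U2) over levels shows that $|\mu(u,v)-2^jM_j(u_j,v_j)|\le6t2^j$ for any two of its points. By (U1), the claimed inequality holds for $M_j$ with no error. So it holds for $\mu$ with error at most $12t2^j\le\eta R$. ∎

### 5.2 The embedding algorithm

The error in the third property grows with the diameter of the sequence. We compensate by penalizing long steps. For $u\ne v$, put $g(u,v)=\mu(u,v)-\varepsilon|uv|$. For $x\ne y$, define $m(x,y)$ to be the maximum, over all paths from $x$ to $y$ in the complete graph on $X$, of the smallest value of $g$ on a step. Put $m(x,x)=h(x)$.

These values can be computed from a maximum spanning tree. By Lemma 14(1), $m(x,y)\le\min(h(x),h(y))$. The inequality in (4) then follows by concatenating paths, so $m$ defines a tree.

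**Lemma 15.** *For all $x\ne y$, we have $|m(x,y)-\mu(x,y)|\le\varepsilon|xy|$.*

*Proof.* The single step $xy$ gives the lower bound on $m$. Suppose the upper bound fails, and choose a failing pair with $D=|xy|$ as large as possible. Put $\tau=\mu(x,y)+\varepsilon D$. Some path from $x$ to $y$ has $g>\tau$ on every step.

Parts 1 and 2 of Lemma 14 imply
$$h(u)-\mu(u,v)\le2t|uv|\quad\text{for all }u,v.\tag{6}$$
In particular, $h(x)-\tau\le2tD$.

Consider a point $z$ of the path with $r=|xz|>8tD$. We have $m(x,z)>\tau$, so the choice of $D$ gives $\mu(x,z)>\tau-\varepsilon r$. By Lemma 14(2),
$$h(z)-\tau>(1-\eta-2\varepsilon)r-2tD\ge r/4.$$
Let $zz'$ be a step incident to $z$. If $|zz'|\ge r/(16t)$, then $g(z,z')>\tau$ gives $\mu(z,z')\ge\tau+\varepsilon r/(16t)$. Otherwise (6) gives the stronger bound $\mu(z,z')\ge\tau+r/8$.

Now divide $X$ into annuli around $x$. Put $R_j=8tD\,2^j$ and $\kappa=\varepsilon/(32t)$. The *class* of a point $z$ is the least $j\ge0$ with $|xz|\le R_j$, and the class of a step is the larger class of its ends. We have shown that the path satisfies this invariant: steps of class 0 have $\mu\ge\tau$, and steps of class $j\ge1$ have $\mu\ge\tau+\kappa R_j$.

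We remove the annuli from the outside in. Let $j\ge1$ be the largest class present. The endpoints $x,y$ have class 0, so each maximal run of points of class $j$ lies between two points $u,u'$ of smaller class. The portion from $u$ to $u'$ has diameter at most $2R_j$, and all its steps have class $j$. By Lemma 14(3) and $\eta\le\kappa/4$,
$$\mu(u,u')\ge\tau+(\kappa-2\eta)R_j\ge\tau+\kappa R_{j-1}.$$
Replacing this portion by the single step $uu'$ therefore preserves the invariant.

Eventually all points have class 0. A last application of Lemma 14(3) gives
$$\mu(x,y)\ge\tau-16t\eta D>\tau-\varepsilon D=\mu(x,y),$$
a contradiction. ∎

**Theorem 4.** *For a metric space of doubling dimension $\lambda$, a dominating tree of dilation at most $(1+\varepsilon)t^*$, with Steiner vertices allowed, can be found in time $n^{(t^*/\varepsilon)^{O(\lambda)}}\log\Delta$.*

*Proof.* Try successive powers $t$ of $1+\varepsilon$. By Lemma 13, some $t\le(1+\varepsilon)t^*$ gives a solvable instance. Theorem 2 bounds the time as in the proof of Theorem 3.

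By Lemmas 14 and 15, the tree defined by $m$ satisfies
$$(1-3\varepsilon)|xy|\le d_T(x,y)\le(t+3\varepsilon)|xy|.$$
Dividing its edge lengths by $1-3\varepsilon$ makes it dominating, with dilation $(1+O(\varepsilon))t^*$. Dividing $\varepsilon$ by a constant completes the proof. ∎
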